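\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A sharp microstates free HSI inequality]{Free Stein kernels and a sharp HSI inequality for the microstates free entropy}
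\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free HSI inequality of Fathi and Nelson bounds the relative non-microstates free entropy in terms of the free Stein discrepancy and the free Fisher information. We prove that it holds for the microstates free entropy of every tuple that admits matrix approximations, with the optimal homogeneous right-hand side. For positive Stein kernels we allow any uniformly convex potential, and we remove the Fisher information in favor of a Fuglede--Kadison determinant. The optimal rate in the multivariate entropic free Central Limit Theorem for such tuples follows.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Free entropy}

Voiculescu attached two entropies to a self-adjoint $n$-tuple $X$ in a tracial von Neumann algebra. The microstates entropy $\chi$ \cite{VoiII} measures the volume of the matrix approximations of $X$. The non-microstates entropy $\chi^*$ \cite{VoiV} is an integral of the free Fisher information $\Phi^*$ along the free heat flow. Relative to a potential $V$ they become
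\[
\chi(X\mid V)=\tau(V(X))-\chi(X),\qquad \chi^*(X\mid V)=\tau(V(X))-\chi^*(X).
\]
Biane, Capitaine and Guionnet proved that $\chi\le\chi^*$ \cite{BCG03}, and it is now known that the inequality can be strict with both sides finite \cite{OAI26,Jek26}. An upper bound on $\chi(X\mid V)$ is therefore stronger than the same bound on $\chi^*(X\mid V)$. A finite bound is possible only when $X$ is \emph{embeddable}, that is, has matrix approximations.

\subsection*{The HSI inequality}

Let $V_\rho=\frac\rho2\sum_j t_j^2$, let $S$ be a standard free semicircular tuple, and let $\Sigma$ and $\Phi$ be the free Stein discrepancy and the free Fisher information of $X$ relative to $V_1$. Following the classical work of Ledoux, Nourdin and Peccati \cite{LNP15}, Fathi and Nelson \cite[Theorem 2.6]{FN17} strengthened the free logarithmic Sobolev inequality (LSI) of \cite{BS01} to
\begin{equation}\label{FN}
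\chi^*(X\mid V_1)-\chi^*(S\mid V_1)\le \frac{\Sigma^2}{2}\log\Big(1+\frac{\Phi}{\Sigma^2}\Big).
\end{equation}
Later work showed that free Stein kernels exist for all centered tuples \cite{CFM20}, related them to transport \cite{Ceb21} and to free entropy dimension \cite{CN21}, and gave higher-order versions of \eqref{FN} \cite{Die23}. The multivariate HSI inequalities in this literature concern $\chi^*$ and quadratic potentials. For $\chi$, Fathi and Nelson obtained an LSI under the assumption that $X$ is an invertible, monotone, analytic image of a free Gibbs tuple \cite[Section 7]{FN17}.

\subsection*{Improved inequalities}

Our main result, Theorem \ref{main}, improves both sides of \eqref{FN}. For every embeddable $X$,
\begin{equation}\label{introA}
\chi(X\mid V_1)-\chi(S\mid V_1)\le \Psi(\Sigma^2,\Phi),\qquad
\Psi(a,b)=\frac{ab}{2(b-a)^2}\Big(b\log\frac ba-b+a\Big).
\end{equation}
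For $0<a,b<\infty$ we have $\Psi(a,b)<\frac a2\log(1+b/a)$. Every dilation of $S$ gives equality in \eqref{introA}, so $\Psi$ is the best homogeneous function. Embeddability cannot be dropped, but with $\chi^*$ in place of $\chi$ the bound holds for all tuples (Theorem \ref{star}).

Our second result, Theorem \ref{det}, needs neither finite Fisher information nor a quadratic potential. Let $V$ be $\rho$-convex and $X$ embeddable. If $A\geq0$ and $\eta$ satisfy $\ip{\eta}{P(X)}=\ip{A}{\J P(X)}$ for all polynomial tuples $P$, then
\begin{equation}\label{introB}
\chi(X\mid V)-\inf\chi(\,\cdot\mid V)\le \Tr(A-1-\log A)+\frac1{2\rho}\|\eta-\D V(X)\|_2^2 .
\end{equation}
The choice $A=1$ gives the microstates LSI with no transport hypothesis. When $A$ is a Stein kernel, the last term vanishes. Interpolating between these choices gives the HSI inequality for positive kernels and every uniformly convex potential. In the entropic free CLT, \eqref{introB} replaces the rate $k^{-1}\log k$ of \cite{FN17,CFM20}, proved for $\chi^*$ under finite Fisher information, by the rate $k^{-1}$ for $\chi$, assuming only embeddability.

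We do not know whether positivity is needed in the HSI inequality for non-quadratic $V$, nor whether \eqref{introB} holds for $\chi^*$ on non-embeddable tuples.

\subsection*{Method and related work}

We transfer classical inequalities from random matrices, as was done in one variable in \cite{Bia03,HPU03}. In several variables, convergence of the classical quantities to the free ones is known for convex Gibbs models \cite{Jek20}. For general models the limiting Fisher information dominates $\Phi^*$ \cite{JP24}, and can exceed it \cite{Jek26}. So the model has to be chosen carefully, and it must also carry the Stein kernel.

We choose the model by a penalized minimization over non-commutative laws. To lift the kernel, we show that it can be approximated in graph norm by polynomials at almost every time of the Ornstein--Uhlenbeck flow. This step is in the spirit of Dabrowski's regularity theorem for conjugate variables \cite{Dab14}. The classical argument behind \eqref{introB} follows Cordero-Erausquin's transport proof of the LSI \cite{CE02}. The idea of testing a positive matrix field against a Brenier map to control its determinant appears in work of Serre \cite{Ser18}.

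\section{Definitions and Notation}

Throughout, $(M,\tau)$ is a tracial von Neumann algebra, enlarged when necessary, and tuples are self-adjoint $n$-tuples. Those named $X$ or $Z$ are bounded, while those named $Y$ need only have entries in $L^2(M)$. The standard free semicircular tuple $S$ is always free from the tuple under consideration.

\subsection{Norms and derivations}

We write $\|X\|=\max_j\|x_j\|$ and $\ip{X}{Z}=\sum_j\tau(x_jz_j)$. The algebra $M_n(M\bar\otimes M^{op})$ carries the trace $\Tr A=\sum_j(\tau\otimes\tau^{op})(A_{jj})$ and the inner product $\ip AB=\Tr(B^*A)$. All the resulting $L^2$ norms are denoted by $\|\cdot\|_2$. We put $\re A=(A+A^*)/2$ and
\[
(a\otimes b)\#c=acb,\qquad (A\#X)_i=\sum_jA_{ij}\#x_j,\qquad (a\otimes b)^\dagger=b^*\otimes a^*.
\]
The involution $\dagger$ acts entrywise on matrices. If $A=A^\dagger$, then $A\#$ preserves self-adjoint tuples.

Let $\sP=\C\langle t_1,\dots,t_n\rangle$. We denote the free difference quotients by $\partial_j$, the cyclic gradient by $\D$, and the Jacobian by $\J P=(\partial_jp_i)_{ij}$. As in \cite{FN17}, $\sP^{(R)}$ consists of the power series $\sum_mc_mm$ with $\sum_m|c_m|R^{\deg m}<\infty$.

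For unbounded tuples we use the unital free product $\sR$ of the $n$ function algebras generated by $(t_j\pm i)^{-1}$. It has the same operations, with $\partial_j(t_j\pm i)^{-1}=-(t_j\pm i)^{-1}\otimes(t_j\pm i)^{-1}$. The resolvent identity gives the following facts for self-adjoint $p\in\sR$, with constants independent of $M$.
\begin{itemize}
\item The map $Y\mapsto p(Y)$ is bounded in operator norm and Lipschitz in $L^1$ and $L^2$. The function $\tau(p(Y))$ has $L^2$ gradient $\D p(Y)$.
\item If $\|X\|<1$, then $p(Y+X)$ is a norm convergent Neumann series in $X$ and the resolvents of $Y$. It may be differentiated term by term.
\end{itemize}

\subsection{Free Stein pairs}

\begin{defi}
A \emph{Stein pair} for $Y$ consists of $A=A^\dagger\in L^2(M_n(W^*(Y)\bar\otimes W^*(Y)^{op}))$ and a tuple $\eta\in L^2(W^*(Y))^n$ such that
\begin{equation}\label{pair}
\ip{\eta}{P(Y)}=\ip{A}{\J P(Y)}\qquad\text{for all self-adjoint }P\in\sR^n .
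\end{equation}
\end{defi}

These are the Stein kernels relative to a vector considered in \cite{CN21}. They form a closed real vector space. For bounded tuples one may replace $\sR$ by $\sP$, since the one-variable generators of each algebra are $C^1$ limits, on any compact interval, of elements of the other.

The conjugate tuple $\xi$, when it exists, is defined by the condition that $(1,\xi)$ is a Stein pair. We set $\Phi^*(Y\mid V)=\|\xi-\D V(Y)\|_2^2$, or $+\infty$ if $\xi$ does not exist. Potentials are self-adjoint, and for unbounded tuples we only use $V_1$, for which $\D V_1(Y)=Y$. A \emph{free Stein kernel relative to $V$} is an $A$ for which $(A,\D V(X))$ is a Stein pair. The \emph{discrepancy} $\Sigma^*(X\mid V)$ is the infimum of $\|A-1\|_2$ over these kernels.

In \cite{FN17} kernels are defined over all of $M$ and need not be $\dagger$-invariant. This makes no difference. Taking the conditional expectation and averaging with $A^\dagger$ preserve \eqref{pair} and lower bounds on $\re A$. By Jensen's inequality they increase neither $\|A-1\|_2$ nor the trace of a convex function of $\re A$.

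Suppose that $\xi$ exists, and let $B=B^\dagger$ be a matrix over $\sR\otimes\sR^{op}$ (or over $\sP\otimes\sP^{op}$ in the bounded case). The Leibniz rule shows, as in \cite[Proposition 4.1]{VoiV}, that $(B(Y),\delta B)$ is a Stein pair, where $(\delta B)_i=\sum_j\delta_j(B_{ij})$ and
\begin{equation}\label{div}
\delta_j(a\otimes b)=a\xi_jb-(\mathrm{id}\otimes\tau)(\partial_ja)\,b-a\,(\tau\otimes\mathrm{id})(\partial_jb),
\end{equation}
everything being evaluated at $Y$.

\begin{defi}
Let $Z$ have a conjugate tuple. A Stein pair for $Z$ is \emph{regular} if it is an $L^2$ limit of pairs $(B(Z),\delta B)$.
\end{defi}

By \eqref{div} and $C^1$ approximation, $\sP$ and $\sR$ give the same regular pairs.

\subsection{Microstates free entropy}

Let $\tr$ be the normalized trace on $M_N(\C)$. We give $\mathbb H_N=(M_N^{sa})^n$ the Euclidean structure $N^2\ip{\cdot}{\cdot}$, for which a GUE tuple $G_N$ is a standard Gaussian vector. Let $\Gamma_R(X;N,l,\epsilon)$ be the set of $y\in\mathbb H_N$ with $\|y\|\le R$ whose moments of degree at most $l$ are within $\epsilon$ of those of $X$. With this normalization,
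\[
\chi(X)=\inf_{l,\epsilon}\limsup_{N\to\infty}N^{-2}\log\vol\Gamma_R(X;N,l,\epsilon).
\]
By \cite{VoiII}, this does not depend on $R>\|X\|$, and it is upper semicontinuous under convergence in moments of uniformly bounded tuples. Also $\chi(S\mid V_1)=\chi^*(S\mid V_1)=-\frac n2\log2\pi$. The tuple $X$ is \emph{embeddable} if, for all $l$ and $\epsilon$, these sets are non-empty for large $N$.

\section{A Sharp (Non-Microstates) Free HSI Inequality}

Times $t>0$ and $r>0$ are always related by $r=e^{2t}-1$. We write
\[
Y_r=Y+\sqrt r\,S,\qquad Y(t)=e^{-t}Y_r=e^{-t}Y+\sqrt{1-e^{-2t}}\,S .
\]
The conditional expectation onto $W^*(Y_r)$, as well as its tensor square, is denoted by $\cE_r$. When $Y$ is unbounded we assume $r<1/4$ in this section.

\subsection{Stein pairs along the Ornstein--Uhlenbeck flow}

The first lemma is essentially known; see \cite{FN17,Ceb21,CN21}. It rests on an intertwining relation of Voiculescu \cite{Voi00}.

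\begin{lem}\label{flow}
Let $(A,\eta)$ be a Stein pair for $Y$. Then $A\#S$ is orthogonal to $L^2(W^*(Y))^n$, has norm $\|A\|_2$, and satisfies
\begin{equation}\label{key}
\cE_r\big(\eta-r^{-1/2}A\#S\big)=0 .
\end{equation}
Moreover, $(\cE_rA,\cE_r\eta)$ is a Stein pair for $Y_r$, and
\[
A(t)=1+e^{-2t}(\cE_rA-1),\qquad \eta(t)=Y(t)+e^{-t}\cE_r(\eta-Y)
\]
is a Stein pair for $Y(t)$. The conjugate tuple of $Y(t)$ is $\xi(t)=e^tr^{-1/2}\cE_rS$, and
\begin{equation}\label{score}
\xi(t)-Y(t)=e^{-t}\cE_r\big(\eta-Y+r^{-1/2}(1-A)\#S\big).
\end{equation}
\end{lem}

\begin{proof}
The first two assertions follow from freeness. Let $E$ be the conditional expectation onto $W^*(Y)$, and consider a word $w=a_0s_{i_1}a_1\cdots s_{i_k}a_k$ with coefficients in $\sR$, or in $\sP$ if $Y$ is bounded. The Wick formula gives $Ew=\bar w(Y)$. Here $\bar w$ is a sum over the non-crossing pairings of equal letters $s_i$: each term is the product of the outer coefficients, multiplied by the traces of the inner regions. A pairing in which $a_l$ is outer is the same as a pairing to its left together with a pairing to its right. Hence, with $\partial_js_i=0$,
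\begin{equation}\label{inter}
(E\otimes E)(\partial_jw)=\partial_j\bar w(Y).
\end{equation}
The Wick formula also gives $\ip{as_jb}{w}=\ip{a\otimes b}{\partial_{s_j}w}$ for $a,b\in W^*(Y)$. Expanding $P(Y_r)$ in words, we obtain
\begin{equation}\label{two}
\ip{\eta}{P(Y_r)}=\ip{A}{\J P(Y_r)}=r^{-1/2}\ip{A\#S}{P(Y_r)},
\end{equation}
where the second equality holds for every $A$ over $W^*(Y)$. This proves \eqref{key}, and shows that $(\cE_rA,\cE_r\eta)$ and $(1,r^{-1/2}\cE_rS)$ are Stein pairs for $Y_r$.

Add $r$ times the second pair to the first. Dilating a tuple by $c$ turns a pair $(A',\eta')$ into the pair $(c^2A',c\eta')$, and $c=e^{-t}$ gives $(A(t),\eta(t))$. Finally $\xi(t)-Y(t)=e^{-t}\cE_r(r^{-1/2}S-Y)$, and adding \eqref{key} gives \eqref{score}.
\end{proof}

\subsection{The optimal function}

Define
\[
K_X(r)=\inf\big\{\|\eta-X\|_2^2+r^{-1}\|A-1\|_2^2:\ (A,\eta)\text{ a Stein pair for }X\big\},
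\]
and, for $a,b\in[0,\infty]$,
\[
\Psi(a,b)=\frac12\int_0^\infty\Big(\frac1b+\frac ra\Big)^{-1}\frac{dr}{(1+r)^2}.
\]
Partial fractions give the expression in \eqref{introA}, with $\Psi(a,a)=a/4$ and $\Psi(\infty,b)=b/2$. Replacing $(1/b+r/a)^{-1}$ by the larger quantity $\min(b,a/r)$ gives exactly $\frac a2\log(1+b/a)$.

\begin{thm}\label{star}
For every $X$,
\[
\chi^*(X\mid V_1)-\chi^*(S\mid V_1)\le\frac12\int_0^\infty\frac{K_X(r)}{(1+r)^2}\,dr\le\Psi\big(\Sigma^*(X\mid V_1)^2,\Phi^*(X\mid V_1)\big).
\]
\end{thm}

\begin{proof}
By de Bruijn's formula \cite[Section 2.1]{FN17}, the left-hand side is $\int_0^\infty\Phi^*(X(t)\mid V_1)\,dt$. In \eqref{score} the vectors $\eta-X$ and $(1-A)\#S$ are orthogonal, so the integrand is at most $e^{-2t}K_X(r)$. As $e^{-2t}dt=\frac12(1+r)^{-2}dr$, the first inequality follows.

Let $a$ and $b$ be the two arguments of $\Psi$. If both are finite, use the pairs $\theta(1,\xi)+(1-\theta)(A,X)$, with $A$ a Stein kernel. Optimizing as in the proof of Stam's inequality gives
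\[
K_X(r)\le\min_\theta\big(\theta^2b+(1-\theta)^2a/r\big)=(1/b+r/a)^{-1}.
\]
If only one is finite, take $\theta=0$ or $\theta=1$.
\end{proof}

\subsection{Regularization of Stein pairs}

Polynomial pairs can be evaluated on matrices, while general ones cannot. The next lemma bridges this gap.

\begin{lem}\label{reg}
Fix $X$. For almost every $t>0$, the pair $(A(t),\eta(t))$ is regular for every Stein pair $(A,\eta)$ of $X$.
\end{lem}

\begin{proof}
The space of Stein pairs is separable and regularity is a closed condition, so we may fix $(A,\eta)$. Regularity is preserved by dilation and by adding multiples of the pair formed by $1$ and the conjugate tuple. It therefore suffices to treat the pair $(\cE_rA,\cE_r\eta)$ for $Z=X_r$.

We first claim that for polynomial $B$, evaluated at $Z$,
\begin{equation}\label{sko}
\|\delta B\|_2^2\le r^{-1}\|B\|_2^2+\|\nabla B\|_2^2,
\end{equation}
where $\nabla B$ is the family of all $(\partial_k\otimes\mathrm{id})B_{ij}$ and $(\mathrm{id}\otimes\partial_k)B_{ij}$. This is a form of the free Skorokhod inequality of \cite{BS98}. Wick words identify $L^2(W^*(X,S))$ with $\bigoplus_{m\geq0}\mathcal F_m$, where
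\[
\mathcal F_m=L^2(W^*(X))\otimes\big(\C^n\otimes L^2(W^*(X))\big)^{\otimes m}.
\]
The gradient $\partial_S=(\partial_{s_j})_j$ sends a vector of $\mathcal F_m$ to the sum of its $m$ copies in the spaces $\mathcal F_k\otimes\C^n\otimes\mathcal F_l\cong\mathcal F_m$, $k+l+1=m$. If $U$ has finitely many components $U_{kl}$ in these spaces, Cauchy--Schwarz gives
\[
\|\partial_S^*U\|_2^2\le\sum_{k,l}(k+l+1)\|U_{kl}\|_2^2=\|U\|_2^2+\|\nabla_SU\|_2^2 .
\]
On polynomials in $Z$ we have $\partial_S=\sqrt r\,\partial$. Thus $(\delta B)_i=r^{-1/2}\cE_r\partial_S^*U$, with $U$ the $i$-th row of $B$, and \eqref{sko} follows.

Now put $g(r)=\|\cE_rA\|_2^2$. Let $Z'=Z+\sqrt h\,S'$, with $S'$ semicircular and free from $(X,S)$. The expectation of a polynomial in $Z'$ onto $W^*(X,S)$ is a polynomial in $Z$. Hence $A$ and $\cE_rA$ have the same projection onto the matrices over $W^*(Z')$, and its squared norm is $g(r+h)$. So $g$ is non-increasing, and the squared distance from $\cE_rA$ to those matrices is $g(r)-g(r+h)$.

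Suppose that $g$ is differentiable at $r$, as it is almost everywhere. For small $h$ there are then polynomial matrices $Q_h=Q_h^\dagger$ with
\[
\|Q_h(Z')-\cE_rA\|_2^2\le Ch.
\]
Apply the operation $w\mapsto\bar w$, relative to $Z$ and $S'$, to both legs of $Q_h(Z')$. This gives polynomial matrices $B_h$ with $B_h(Z)=\cE_rQ_h(Z')\to\cE_rA$.

Let $\Pi$ be the adjoint of the isometry $(U_j)_j\mapsto\sum_jU_j\#s_j'$ defined on $(L^2(W^*(Z))^{\otimes2})^n$. It is a contraction which vanishes on $L^2(W^*(Z))$. By \eqref{inter} and \eqref{two}, $\Pi(p(Z'))=\sqrt h\,\partial\bar p(Z)$ for $p\in\sP$. Therefore
\[
\sqrt h\,(\partial\otimes\mathrm{id})B_h=(\Pi\otimes\cE_r)\big(Q_h(Z')-\cE_rA\big),
\]
and likewise for the other leg. Thus $\|\nabla B_h\|_2^2\le2C$, and $\delta B_h$ is bounded in $L^2$ by \eqref{sko}. Testing against polynomials shows that $\delta B_h\to\cE_r\eta$ weakly. The regular pairs form a closed subspace, which is therefore weakly closed, and the lemma follows.
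\end{proof}

\section{Random Matrix Models}

\subsection{Classical quantities}

Let $Y_N$ be a random element of $\mathbb H_N$ with finite second moment. We write $h(Y_N)$ for its differential entropy, and $H(Y_N)$ and $I(Y_N)$ for its entropy and Fisher information relative to $G_N$, all divided by $N^2$. If $-\xi_N$ is the logarithmic gradient of the density at $Y_N$, then
\begin{equation}\label{HI}
H(Y_N)=-h(Y_N)+\tfrac12\E\|Y_N\|_2^2+\tfrac n2\log2\pi,\qquad I(Y_N)=\E\|\xi_N-Y_N\|_2^2 .
\end{equation}
The Gibbs variational principle and the Gaussian LSI give
\begin{equation}\label{mom}
\E\|Y_N\|_2^2\le4H(Y_N)+2n\le 2I(Y_N)+2n .
\end{equation}
Let $Y_N(t)=e^{-t}Y_N+\sqrt{1-e^{-2t}}\,G_N$, with $G_N$ independent of $Y_N$. Recall that $e^{2t}I(Y_N(t))$ is non-increasing and that $H(Y_N(t))=\int_t^\infty I(Y_N(u))\,du$.

The action $\#$ identifies the $\dagger$-invariant elements of $M_n(M_N\otimes M_N^{op})$ with the linear operators on $\mathbb H_N$. Under this identification $\Tr$ is $N^{-2}$ times the operator trace, and $\J P(y)$ is the differential of $P$ at $y$.

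Suppose $I(Y_N)<\infty$, and let $B=B^\dagger$ be a matrix over $\sR\otimes\sR^{op}$. Define $\eta_N=\delta_NB$ by \eqref{div}, with $(Y_N,\xi_N,\tr)$ in place of $(Y,\xi,\tau)$. An orthonormal basis of $M_N^{sa}$ satisfies $\sum_eexe=\tr(x)1$. Hence ordinary integration by parts gives
\[
\E\ip{\eta_N}{f(Y_N)}=\E\ip{B(Y_N)}{Df(Y_N)}
\]
for smooth Lipschitz $f:\mathbb H_N\to\mathbb H_N$. Together with Gaussian integration by parts in $G_N$, this is the classical form of \eqref{two}. The computations of Lemma \ref{flow} then give
\begin{gather}
\E\ip{e^{-t}\eta_N+\sqrt{1-e^{-2t}}\,G_N}{f(Y_N(t))}=\E\ip{1+e^{-2t}(B(Y_N)-1)}{Df(Y_N(t))},\label{cpair}\\
I(Y_N(t))\le e^{-2t}\big(\E\|\eta_N-Y_N\|_2^2+r^{-1}\E\|B(Y_N)-1\|_2^2\big).\label{cdecay}
\end{gather}
By mollification, \eqref{cpair} holds for every Lipschitz $f$.

\subsection{Models and their entropy}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The \emph{law} of $Y$ is the functional $p\mapsto\tau(p(Y))$ on $\sR$. Laws carry the metrizable topology of pointwise convergence.

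\begin{defi}
A \emph{model} of $Y$ is a sequence of random $Y_N\in\mathbb H_N$ such that $\lim_\omega\E\|Y_N\|_2^2<\infty$ and, for every $p\in\sR$, $\tr p(Y_N)\to\tau(p(Y))$ in probability along $\omega$. We set
\[
\cH(Y)=\inf\lim_\omega H(Y_N),\qquad \cI(Y)=\inf\lim_\omega I(Y_N),
\]
with infima over all models and $\inf\emptyset=+\infty$.
\end{defi}

Through the Cayley transform, laws are traces on $C^*(\mathbb F_n)$. The sets $\{\|Y\|_2\le C\}$ are closed in the trace space, and hence compact. Every model satisfies $\|Y\|_2^2\le\lim_\omega\E\|Y_N\|_2^2$.

A continuous function $g$ of at most linear growth can be approximated by polynomials in the resolvents with error at most $\epsilon(1+x^2)$, for any $\epsilon>0$. So for $p\in\sR$ the quantity $\tau(g(y_j)p(Y))$ is continuous on those compact sets, and it is the limit of the corresponding expectations along any model.

If $(Y_N)$ is a model of $Y$, then $(Y_N(t))$ is a model of $Y(t)$. To see this, truncate $Y_N$ at a small cost in $L^1$, condition on it, and apply asymptotic freeness \cite{Voi98}. In particular, starting from deterministic microstates gives Gaussian models, and so
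\begin{equation}\label{finite}
\cH(X(t))<\infty\qquad\text{for all embeddable $X$ and all $t>0$.}
\end{equation}

\begin{lem}\label{soft}
The infima defining $\cH$ and $\cI$ are attained when finite, and both functionals are lower semicontinuous. The sublevel sets of $\cH$ are compact, and $\Phi^*(\,\cdot\mid V_1)$ is lower semicontinuous on them. If $\cH(Y)<\infty$ and $P\in\sR^n$ is self-adjoint, then
\begin{align}
\cH(Y+aP(Y))&\le\cH(Y)+a\big(\ip{Y}{P(Y)}-\Tr\J P(Y)\big)+O(a^2)\quad(a\to0),\label{Hvar}\\
\cH(Y(t))&\le\cH(Y)-t\,\cI(Y(t)).\label{Hflow}
\end{align}
\end{lem}

\begin{proof}
Let $Y^k\to Y$ in law, with $\cH(Y^k)$ convergent. Choose models $(Y_N^k)$ and sets $\Omega_k\in\omega$, contained in $[k,\infty)$, with the following property: for $N\in\Omega_k$, the expected distance between the laws of $Y_N^k$ and $Y^k$ is less than $1/k$, and $H(Y_N^k)<\cH(Y^k)+1/k$. Let $k(N)$ be the largest $k$ with $N\in\Omega_k$. By \eqref{mom}, $(Y_N^{k(N)})$ is a model of $Y$, and its limiting entropy is at most $\lim_k\cH(Y^k)$. This proves semicontinuity, and constant sequences $Y^k$ give attainment. The same argument applies to $\cI$.

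Compactness follows from \eqref{mom}. The assertion on $\Phi^*$ follows from
\[
\Phi^*(Y\mid V_1)=\sup_P\big(2\Tr\J P(Y)-2\ip{Y}{P(Y)}-\|P(Y)\|_2^2\big).
\]

For $a$ small, independently of $N$, the map $y\mapsto y+aP(y)$ is a diffeomorphism of $\mathbb H_N$. Its normalized log-Jacobian is $a\Tr\J P(y)+O(a^2)$ uniformly. By the Neumann series it sends models of $Y$ to models of $Y+aP(Y)$. So \eqref{HI} gives \eqref{Hvar}. Lastly, \eqref{Hflow} follows from $H(Y_N(t))+tI(Y_N(t))\le H(Y_N)$.
\end{proof}

The following comparison uses a cutoff in the manner of \cite{BB03}.

\begin{lem}\label{cut}
Every model of a bounded tuple $Z$ satisfies $\lim_\omega h(Y_N)\le\chi(Z)$.
\end{lem}

\begin{proof}
Let $d(x)=(|x|-\|Z\|)_+$ and $f(x)=\int_0^x(1+d(u))^{-2}du$. Then $|f|<R:=\|Z\|+1$ and $|f(x)-x|\le d(x)$. Splitting the integral at $\pm\|Z\|$ gives
\[
\frac{f(x)-f(x')}{x-x'}\ge\frac1{(1+d(x))(1+d(x'))}.
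\]
The Jacobian of $f$ on $M_N^{sa}$ is the product of these divided differences over all ordered pairs of eigenvalues. Therefore
\[
h(f(Y_N))\ge h(Y_N)-2\sum_j\E\tr d(y_{N,j}),
\]
and the sum tends to $0$ along $\omega$. It also follows that $f(Y_N)$ is a uniformly bounded model of $Z$. So it lies in $\Gamma=\Gamma_R(Z;N,l,\epsilon)$ with probability $q_N\to1$. The operator norm ball of radius $R$ has volume at most $e^{CN^2}$, whence
\[
h(f(Y_N))\le N^{-2}\log2+q_NN^{-2}\log\vol\Gamma+(1-q_N)C .
\]
Take the limit along $\omega$, and then the infimum over $l$ and $\epsilon$.
\end{proof}

\subsection{Lifting Stein pairs to matrices}

\begin{lem}\label{select}
If $\cH(Z)$ and $\Phi^*(Z\mid V_1)$ are finite, then $\cI(Z)\le\Phi^*(Z\mid V_1)$.
\end{lem}

\begin{proof}
Let $(p_k)_{k\geq1}$ be self-adjoint elements spanning $\sR$. For $m\ge1$ put $\epsilon=1/m$ and
\[
U(Y)=m\sum_{k\le m}\big(\tau(p_k(Y))-\tau(p_k(Z))\big)^2 .
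\]
By Lemma \ref{soft}, the sum $\Phi^*(\,\cdot\mid V_1)+U+\epsilon\cH$ of three non-negative terms has a minimizer $Y$. Comparison with $Z$ gives
\[
\Phi^*(Y\mid V_1)+U(Y)\le\Phi^*(Z\mid V_1)+\cH(Z)/m .
\]
So the minimizers converge in law to $Z$ as $m\to\infty$. Let $\xi$ be the conjugate tuple of $Y$ and put $\zeta=\xi-Y$. Since $\cI$ is lower semicontinuous, it suffices to prove that $\cI(Y)\le\|\zeta\|_2^2$ for each $m$. We denote by $W$ the $L^2$ gradient of $U$ at $Y$, which is a linear combination of the $\D p_k(Y)$.

\emph{Step 1: smooth variations.} Let $P\in\sR^n$ be self-adjoint, $B=(\J P)^*$, and $Y^a=Y+aP(Y)$. By \eqref{div}, $\|\delta(B^k)\|_2$ grows at most exponentially in $k$. So for small $a$,
\[
\Big((1+aB(Y))^{-1},\ \sum_{k\ge0}(-a)^k\delta(B^k)\Big)
\]
is a Stein pair for $Y$. Test it against the Neumann series of $Q(Y^a)$, for $Q\in\sR^n$, whose Jacobian in $Y$ is $\J Q(Y^a)(1+a\J P(Y))$. We find that the conjugate tuple of $Y^a$ is the conditional expectation of $\sum_k(-a)^k\delta(B^k)$. Hence
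\[
\Phi^*(Y^a\mid V_1)\le\|\zeta\|_2^2-2a\ip{\zeta}{\delta B+P(Y)}+O(a^2).
\]
By \eqref{Hvar}, $\cH(Y^a)\le\cH(Y)-a\ip{\zeta}{P(Y)}+O(a^2)$. Minimality for both signs of $a$ yields
\begin{equation}\label{EL}
\ip{W-(2+\epsilon)\zeta}{P(Y)}=2\ip{\zeta}{\delta((\J P)^*)}.
\end{equation}

\emph{Step 2: the flow.} Put $\kappa_r=r^{-1}\|\zeta-\cE_r\zeta\|_2^2$ and $\kappa=\limsup_{r\to0}\kappa_r$. Applying \eqref{score} to $(1,\xi)$ gives $\xi(t)-Y(t)=e^{-t}\cE_r\zeta$, so
\[
\Phi^*(Y(t)\mid V_1)=e^{-2t}\big(\|\zeta\|_2^2-r\kappa_r\big).
\]
The derivative $\frac d{dt}Y(t)=e^tr^{-1/2}S-Y(t)$ has conditional expectation $\xi(t)-Y(t)$. Thus
\[
\frac d{dt}\tau(p_k(Y(t)))=e^{-t}\ip{\zeta}{\D p_k(Y(t))},
\]
and $U(Y(t))=U(Y)+t\ip W\zeta+o(t)$. Minimality and \eqref{Hflow} now give, as $t\to0$,
\[
\epsilon\,\cI(Y(t))+(2+o(1))\kappa_r\le\ip W\zeta-2\|\zeta\|_2^2+o(1).
\]
In particular $\kappa<\infty$. By lower semicontinuity of $\cI$,
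\begin{equation}\label{heat}
\epsilon\,\cI(Y)+2\kappa\le\ip W\zeta-2\|\zeta\|_2^2 .
\end{equation}

\emph{Step 3: comparison.} For any Stein pair $(A,\eta)$ of $Y$, orthogonality and \eqref{key} give
\[
|\ip\zeta\eta|=|\ip{\zeta-\cE_r\zeta}{\eta-r^{-1/2}A\#S}|\le\sqrt{\kappa_r}\,\big(r\|\eta\|_2^2+\|A\|_2^2\big)^{1/2}.
\]
Letting $r\to0$, we obtain
\begin{equation}\label{dual}
|\ip\zeta\eta|\le\sqrt\kappa\,\|A\|_2 .
\end{equation}
We use this twice. First, it bounds the right-hand side of \eqref{EL} by $2\sqrt\kappa\,\|\J P(Y)\|_2$. By the Riesz representation theorem, there is then a Stein pair $(A,W-(2+\epsilon)\zeta)$ with $\|A\|_2\le2\sqrt\kappa$. Second, \eqref{dual} applied to this pair gives
\[
\ip W\zeta-(2+\epsilon)\|\zeta\|_2^2\le2\kappa .
\]
Together with \eqref{heat}, this says that $\epsilon\,\cI(Y)\le\epsilon\|\zeta\|_2^2$.
\end{proof}

Given a model $(Y_N)$ of $Z$, the map $p(Z)\mapsto(p(Y_N))_N$ extends to an isometry from $L^2(W^*(Z))$ into the Hilbert ultraproduct of the spaces of square integrable random matrices. It commutes with left and right multiplication by $\sR$. We write $\eta_N\to\eta$ when $(\eta_N)$ represents the image of $\eta$. Inner products then pass to the limit.

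\begin{prop}\label{lift}
Let $X$ be embeddable, $u>0$, and $Z=X(u)$. There is a model $(Y_N)$ of $Z$ with $\lim_\omega I(Y_N)<\infty$ and $Y_N\to Z$ such that, for every $B=B^\dagger$ over $\sR\otimes\sR^{op}$ and every continuous $\phi$,
\[
\delta_NB\to\delta B,\quad \lim_\omega\E\|B(Y_N)-1\|_2^2=\|B(Z)-1\|_2^2,\quad \lim_\omega\E\Tr\phi(\re B(Y_N))=\Tr\phi(\re B(Z)).
\]
\end{prop}

\begin{proof}
By Lemma \ref{flow}, $Z$ has a conjugate tuple $\xi$. By \eqref{finite} and Lemmas \ref{soft} and \ref{select}, some model satisfies $\lim_\omega I(Y_N)\le\|\xi-Z\|_2^2$. Testing against $P(Y_N)$ shows that $(Y_N)$ and $(\xi_N-Y_N)$ have orthogonal projections $Z$ and $\xi-Z$ in $L^2(W^*(Z))^n$. The norm bound therefore forces $\xi_N-Y_N\to\xi-Z$. Consequently
\[
\lim_\omega\E\|Y_N\|_2^2=n-\lim_\omega\E\ip{\xi_N-Y_N}{Y_N}=n-\ip{\xi-Z}{Z}=\|Z\|_2^2 .
\]
So $Y_N\to Z$ and $\xi_N\to\xi$, and \eqref{div} gives $\delta_NB\to\delta B$. The operators $B(Y_N)$ are uniformly bounded, and their $*$-moments are sums of products of traces of elements of $\sR$. This gives the remaining assertions.
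\end{proof}

\section{A Sharp Microstates Free HSI Inequality}

\begin{thm}\label{main}
Let $X$ be embeddable. Then
\begin{equation}\label{mainK}
\chi(X\mid V_1)-\chi(S\mid V_1)\le\frac12\int_0^\infty\frac{K_X(r)}{(1+r)^2}\,dr .
\end{equation}
Consequently, for every $\rho>0$,
\begin{equation}\label{mainPsi}
\chi(X\mid V_\rho)-\chi(\rho^{-1/2}S\mid V_\rho)\le\Psi\big(\Sigma^*(X\mid V_\rho)^2,\ \rho^{-1}\Phi^*(X\mid V_\rho)\big).
\end{equation}
\end{thm}

\begin{proof}
Take a time $u>0$ at which Lemma \ref{reg} applies. Let $(Y_N)$ be the model of $Z=X(u)$ given by Proposition \ref{lift}. For any Stein pair $(A,\eta)$ of $X$, the pair $(A(u),\eta(u))$ is regular, and
\[
\|A(u)-1\|_2\le\|A-1\|_2,\qquad\|\eta(u)-Z\|_2\le\|\eta-X\|_2 .
\]
In \eqref{cdecay}, take the limit along $\omega$, then let $(B(Z),\delta B)$ tend to $(A(u),\eta(u))$, and then take the infimum over $(A,\eta)$. This gives
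\[
\lim_\omega I(Y_N(t))\le e^{-2t}K_X(r)\qquad\text{for every }t>0 .
\]
For $\omega$-almost all $N$, the functions $t\mapsto I(Y_N(t))$ are non-increasing and bounded by $Ce^{-2t}$. Their integrals are thus uniformly approximated by finite Riemann sums, so integration commutes with $\lim_\omega$. By Lemma \ref{cut} and \eqref{HI},
\[
\chi(Z\mid V_1)-\chi(S\mid V_1)\le\lim_\omega H(Y_N)=\lim_\omega\int_0^\infty I(Y_N(t))\,dt\le\frac12\int_0^\infty\frac{K_X(r)}{(1+r)^2}\,dr .
\]
Let $u\to0$ through admissible times. Upper semicontinuity of $\chi$ gives \eqref{mainK}.

The second inequality of Theorem \ref{star} gives \eqref{mainPsi} for $\rho=1$. For general $\rho$, apply this to $\sqrt\rho\,X$ and use $\Sigma^*(\sqrt\rho\,X\mid V_1)=\Sigma^*(X\mid V_\rho)$, $\Phi^*(\sqrt\rho\,X\mid V_1)=\rho^{-1}\Phi^*(X\mid V_\rho)$ and $\chi(\sqrt\rho\,X)=\chi(X)+\frac n2\log\rho$.
\end{proof}

\begin{rem}
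The function $\Psi$ is optimal. Take $X=cS$ with $c>0$ and $c\neq1$. The constant $c^2$ is a Stein kernel, and it is the closest one to $1$ because every kernel has trace $nc^2$. So $a=\Sigma^*(X\mid V_1)^2=n(c^2-1)^2$ and $b=\Phi^*(X\mid V_1)=a/c^2$, and
\[
\Psi(a,b)=\tfrac n2(c^2-1-\log c^2)=\chi(X\mid V_1)-\chi(S\mid V_1).
\]
The ratio $b/a$ takes every positive value other than $1$. Hence, for each $n$, any continuous function that is homogeneous of degree one and can replace $\Psi$ in Theorem \ref{star} or Theorem \ref{main} is at least $\Psi$.
\end{rem}

\begin{rem}
The hypothesis is necessary. There is a non-embeddable $X$ by \cite{JNVWY}. Embeddability is a closed condition, so $X(u)$ is non-embeddable for small $u>0$. This tuple has finite Fisher information and $\chi=-\infty$.
\end{rem}

\section{Convex Potentials and a Determinant Inequality}

Fix $R>0$ and $\rho>0$. We call $V=V^*\in\sP^{(R)}$ \emph{$\rho$-convex} if, for every $N$, the function $\tr V(y)-\frac\rho2\|y\|_2^2$ is convex on $\mathbb B_N=\{y\in\mathbb H_N:\|y\|\le R\}$. Put
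\[
m_V=\inf_{\|Z\|<R}\chi(Z\mid V),\qquad F(x)=x-1-\log x,
\]
with $F(0)=+\infty$. If $R>2$, then $m_{V_1}=\chi(S\mid V_1)$.

We use Caffarelli's contraction theorem \cite{Caf00}, in the form given in \cite{FGP20} and after rescaling. Let $e^{-U}dy$ be a probability measure with finite second moment and $\operatorname{Hess}U\le\beta$. Let $e^{-W}dy$ be a compactly supported probability measure with $W-\frac\rho2|y|^2$ convex. Then the Brenier map from the first measure to the second is $\sqrt{\beta/\rho}$-Lipschitz.

\begin{thm}\label{det}
Let $V$ be $\rho$-convex, and let $X$ be embeddable with $\|X\|<R$. For every Stein pair $(A,\eta)$ of $X$ with $\re A\ge0$,
\[
\chi(X\mid V)-m_V\le\Tr F(\re A)+\frac1{2\rho}\|\eta-\D V(X)\|_2^2 .
\]
\end{thm}

\begin{proof}
We may assume that $\Tr\log\re A>-\infty$. Let $\mu_N$ be the probability measure on $\mathbb B_N$ with density $\mathcal Z_N^{-1}e^{-N^2\tr V}$. Restricting the integral $\mathcal Z_N$ to microstate sets shows that $\limsup_NN^{-2}\log\mathcal Z_N\ge-m_V$. Choose $\omega$ so that this upper limit is attained along it.

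Take a time $u$ at which Lemma \ref{reg} applies, small enough that $Z=X(u)$ has norm less than $R$. Let $(Y_N)$ be the model of Proposition \ref{lift}. Fix $t>0$ and $B=B^\dagger$ over $\sR\otimes\sR^{op}$, and put
\[
\eta_N=\delta_NB,\qquad \eta_N^t=e^{-t}\eta_N+\sqrt{1-e^{-2t}}\,G_N,\qquad B^t=1+e^{-2t}(B-1).
\]

The density $e^{-U}$ of $Y_N(t)$ is a Gaussian convolution, so $\operatorname{Hess}U\le(1-e^{-2t})^{-1}$. The Brenier map $T$ from its law to $\mu_N$ therefore satisfies $0\le DT\le L$, where $L$ depends only on $t$ and $\rho$. Below, $T$ and $DT$ are evaluated at $Y_N(t)$. The Monge--Amp\`ere equation holds almost everywhere \cite{McC97} and gives
\[
h(Y_N(t))=N^{-2}\log\mathcal Z_N+\E\tr V(T)-\E\Tr\log DT .
\]

Define $\phi(x)=\min_{0<z\le L}(xz-\log z)$. This function is $L$-Lipschitz on $\R$, and $\phi(x)\ge1+\log x$ for $x>0$. For any symmetric operator $b$, Hadamard's determinant inequality in an eigenbasis of $b$ gives
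\[
\Tr\log DT\le\Tr(b\,DT)-\Tr\phi(b).
\]
No positivity of $b$ is needed. Take $b=\re B^t(Y_N)$. Since $DT$ is symmetric, \eqref{cpair} yields
\begin{equation}\label{transport}
h(Y_N(t))\ge N^{-2}\log\mathcal Z_N+\E\Tr\phi(\re B^t(Y_N))-\E\big(\ip{\eta_N^t}{T}-\tr V(T)\big).
\end{equation}

We now bound the last term. As $\|T\|_2\le R\sqrt n$, replacing $\eta_N^t$ by $\eta_N$ costs at most $C\sqrt t\,(1+\E\|\eta_N\|_2^2)^{1/2}$, where $C$ depends only on $n$ and $R$. Choose $g\in C_c(\R)$ with $\sup|g|<R$ and $g(x)=x$ for $|x|\le\|Z\|$, and let $\tilde Y_N=g(Y_N)$. By $\rho$-convexity and completion of the square,
\[
\ip{\eta_N}{T}-\tr V(T)\le\ip{\eta_N}{\tilde Y_N}-\tr V(\tilde Y_N)+\frac1{2\rho}\|\eta_N-\D V(\tilde Y_N)\|_2^2 .
\]
The functions $g(y)$, $V(g(y))$ and $\D V(g(y))$ are uniform limits of elements of $\sR$. So Proposition \ref{lift} and Lemma \ref{cut} let us pass to the limit in \eqref{transport}. Using $\ip{\delta B}{Z}=\Tr B(Z)$, we get
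\begin{align*}
\chi(X(u+t))\ge{}&-m_V+\tau(V(Z))+\Tr\phi(\re B^t(Z))-\Tr B(Z)\\
&-\frac1{2\rho}\|\delta B-\D V(Z)\|_2^2-C\sqrt t\,(1+\|\delta B\|_2^2)^{1/2}.
\end{align*}

Since $\phi$ is Lipschitz, the right-hand side is $L^2$-continuous in $(B(Z),\delta B)$. We may thus replace this pair by the regular pair $(A(u),\eta(u))$. The argument of $\phi$ becomes $1-c+c\,\cE(\re A)$, where $c=e^{-2(u+t)}$ and $\cE$ is a conditional expectation. By Jensen's inequality,
\[
\Tr\phi\big(1-c+c\,\cE(\re A)\big)\ge n+c\Tr\log\re A ,
\]
and this bound does not involve $L$.

Finally let $t,u\to0$. We have $\Tr A(u)\to\Tr A=\Tr\re A$. Approximating $\eta$ by polynomials in $X$ shows that $\eta(u)\to\eta$ in $L^2$. Upper semicontinuity of $\chi$ then gives
\[
\chi(X)\ge-m_V+\tau(V(X))-\Tr F(\re A)-\frac1{2\rho}\|\eta-\D V(X)\|_2^2 .\qedhere
\]
\end{proof}

For $V=V_1$ and $R$ large, equality holds for every $X=cS$, $c>0$, with the pair $(A,\eta)=(c,S)$.

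\begin{cor}\label{convex}
Let $V$ and $X$ be as in Theorem \ref{det}. Then
\[
\chi(X\mid V)-m_V\le\frac1{2\rho}\Phi^*(X\mid V).
\]
Suppose also that $A$ is a free Stein kernel for $X$ relative to $V$, and put $\Sigma=\|A-1\|_2$.
\begin{itemize}
\item[(i)] If $\re A\ge\alpha$ for some $\alpha\in(0,1)$, then $\chi(X\mid V)-m_V\le\Sigma^2/(2\alpha)$.
\item[(ii)] If $\re A\ge0$, then
\[
\chi(X\mid V)-m_V\le\frac{\Sigma^2}2\log\Big(1+\frac{\Phi^*(X\mid V)}{\rho\Sigma^2}\Big).
\]
\end{itemize}
\end{cor}

\begin{proof}
The first inequality is Theorem \ref{det} for the pair $(1,\xi)$. By Taylor's formula,
\[
\frac{F(x)}{(x-1)^2}=\int_0^1\frac{1-v}{(1+v(x-1))^2}\,dv
\]
is decreasing in $x$. Also $F(\alpha)\le(1-\alpha)^2/(2\alpha)$, which is the inequality $z\le\sinh z$ at $z=-\log\alpha$. This proves (i).

For (ii) we may assume that $q=\Phi^*(X\mid V)/(\rho\Sigma^2)$ lies in $(0,\infty)$. Apply the theorem to $\theta(1,\xi)+(1-\theta)(A,\D V(X))$, whose matrix has real part at least $\theta$. By the same monotonicity, the resulting bound is at most $\Sigma^2(F(\theta)+q\theta^2/2)$. For $\theta=(1+q)^{-1/2}$ this equals $\frac12\Sigma^2\big(\log(1+q)-(1-\theta)^2\big)$.
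\end{proof}

\section{Rate of convergence in the free CLT}

\begin{thm}
Let $X$ be embeddable and centered, with identity covariance, and let $X^{(1)},\dots,X^{(k)}$ be free copies of $X$. Given real $a_\ell$ with $\sum_\ell a_\ell^2=1$, put $Z=\sum_\ell a_\ell X^{(\ell)}$ and $\sigma=\sum_\ell a_\ell^4$. If $18n\|X\|^2\sqrt\sigma\le1$, then
\[
0\le\chi^*(S)-\chi^*(Z)\le\chi(S)-\chi(Z)\le2n^2\|X\|^2\sigma .
\]
\end{thm}

For equal weights this is the rate $1/k$, which is already optimal for $n=1$ \cite{CG13}. The entropy and the Fisher information of $X$ may both be infinite.

\begin{proof}
The first two inequalities follow from \cite{VoiV,BCG03}. The tuple $Z$ is embeddable by \cite{Voi98}.

Let $d_i=x_i\otimes1-1\otimes x_i$. By \cite{CFM20}, the matrix $\frac12(d_id_j)_{ij}$ is a Stein kernel for $X$ relative to $V_1$. Let $A_\ell$ be its copy for $X^{(\ell)}$, and set $A=\sum_\ell a_\ell^2A_\ell$. The conditional expectation of $A$ is a Stein kernel for $Z$ \cite[proof of Theorem 5.2]{FN17}. The matrices $A_\ell-1$ are mutually orthogonal, so
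\[
\|A-1\|_2^2=\sigma\big(\|A_1\|_2^2-n\big)\le\frac\sigma4\Big\|\sum_id_i^2\Big\|_2^2\le2n^2\|X\|^2\sigma .
\]

The entries of $2(A_\ell-1)$ are copies of
\[
(x_ix_j-\delta_{ij})\otimes1+1\otimes(x_jx_i-\delta_{ij})-x_i\otimes x_j-x_j\otimes x_i .
\]
Each of these four tensors has a centered leg, and their norms add up to at most $6\|X\|^2$. For free centered $v_\ell$ and arbitrary $c_\ell$, Voiculescu's inequality with operator coefficients \cite[Proposition 7.1]{Jun05} implies
\[
\Big\|\sum_\ell v_\ell\otimes c_\ell\Big\|\le3\max_\ell\|v_\ell\|\Big(\sum_\ell\|c_\ell\|^2\Big)^{1/2}.
\]
Hence $\|A-1\|\le9n\|X\|^2\sqrt\sigma\le\frac12$. Apply Corollary \ref{convex}(i) with $V=V_1$ and $\alpha=\frac12$, noting that $\tau(V_1(Z))=\tau(V_1(S))$.
\end{proof}

\end{document}
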